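\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\title{Truncated Linear Regression in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In truncated linear regression, a covariate vector $x\in\R^k$ and its response $y\sim\N(x^Tw^*,1)$ are recorded only when $y$ lies in a set $S$. Daskalakis, Gouleakis, Tzamos and Zampetakis estimate $w^*$ from $n$ such pairs with $\ell_2$ error $\tilde O(\sqrt{k/n})$, in polynomial time when $S$ is a union of intervals. Under their assumptions on the survival probability $a$ and on the leverages, we give a polynomial-time estimator whose error, \emph{in every norm at once}, is at most $O(a^{-1}\log(e/a)\log(en/a))$ times the error of least squares on untruncated data. In particular, the error in a single coefficient has no polynomial dependence on the dimension. The set $S$ is arbitrary and is given by a membership oracle, and neither the covariates nor $w^*$ need be bounded.

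This factor is optimal, including both logarithms, over a wide range of $a$. When the leverages are below $a^4/\mathrm{polylog}(n)$, we remove the logarithms and attain the Cram\'er--Rao bound up to a factor $1+o(1)$ in every direction, again in polynomial time.
\end{abstract}

\section{Introduction}

Many data sets contain only those units whose outcome passed a filter. A survey may enroll only families below an income threshold, and an instrument may register only signals within its range. Least squares is biased on such data, however large the sample. Correcting this bias is the problem of \emph{truncated linear regression}, whose study goes back to \cite{Tob58,Ame73,HW77}.

Daskalakis, Gouleakis, Tzamos and Zampetakis \cite{DGTZ19} gave the first efficient estimator with finite-sample guarantees in high dimensions. They use two conditions, stated formally in Section~\ref{sec:model}.
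\begin{description}
\item[Survival.] The responses survive truncation with probability at least $a$, in the sense of a geometric mean along each direction of the design.
\item[Leverage.] No observation has leverage above $1/\log k$.
\end{description}
Let $X=\frac1n\sum_ix_ix_i^T$. If also $X\succeq b^2I$, $\|x_i\|_\infty\le B$ and $\|w^*\|_2\le B'$, their main theorem gives
\begin{equation}\label{eq:old}
\|\hat w-w^*\|_2\le\poly(1/a)\,\frac{BB'}{b^2}\sqrt{\frac{k\log n}{n}}
\end{equation}
with probability $2/3$. The running time is polynomial when $S$ is a union of polynomially many intervals.

Without truncation much more is true. The error of least squares is $\N(0,X^{-1}/n)$. So one coefficient, such as a treatment effect, has error $O(1/(b\sqrt n))$ however many other covariates there are, and the $\ell_2$ error depends on $\tr X^{-1}$ rather than on the worst eigenvalue. A bound of the form \eqref{eq:old} can be off by a factor $\sqrt k$ in both respects. The difficulty is bias: a nonlinear estimator can accumulate, in one direction, second-order errors from all $k$ directions.

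We recover the full least squares guarantee and determine what it costs.
\begin{enumerate}
\item Under the two conditions alone, one estimator is within a factor $O(L/a)$ of untruncated least squares in every seminorm, where $L=\log(e/a)\log(en/a)$. It runs in polynomial time for every measurable $S$ given by a membership oracle (Theorem~\ref{thm:main}). If each response survives with probability at least $a$, then $L$ improves to $O(\log(10n/a)/\log\log(10n/a))$.
\item If the leverages are at most $a^4/\mathrm{polylog}(n)$, the factor $L$ disappears. In fact we attain the Cram\'er--Rao bound of the given set and design (Theorem~\ref{thm:cr}). For designs with comparable leverages, this needs only $n\ge k\,\mathrm{polylog}(n)/a^4$ samples.
\item In general $L$ cannot be removed. Both values of $L$ are optimal up to a constant factor, even for a single coefficient and for estimators with unlimited running time (Theorem~\ref{thm:lower}).
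\end{enumerate}
The upper bounds also apply to the noisy ReLU model of \cite{DGTZ19}. Conditioned on which outputs are positive, those outputs form a truncated sample with $S=(0,\infty)$.

Sections~\ref{sec:prelim} and~\ref{sec:model} give the notation and the model. Sections~\ref{sec:main}, \ref{sec:cr} and~\ref{sec:lower} prove the three theorems.

\subsection{Overview of the Techniques}

We repair each response separately and then run weighted least squares. Let $f$ be the density of $\N(\theta,1)$, and let $u$ be a smooth function supported in $S$ with values in $[0,1]$. Keep a response $y$ with probability $u(y)$ and replace it by $y-u'(y)/u(y)$. Since $\int(uf)'=0$, the result has mean $\theta$, whatever $\theta$ is.

A general set supports no such $u$. However, $f$ is locally close to a polynomial of logarithmic degree $m$, so we only need to integrate by parts against such polynomials. We show by duality that this is possible on \emph{every} set, with corrections of size $K$, after discarding a part of measure $O(m/K)$. The correction is found by linear programming. Its size is proportional to $m$, which accounts for one logarithm. The other comes from a dyadic partition, which makes the correction valid even when $\theta$ is far from $S$.

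The resulting estimators are almost unbiased. Products of independent copies therefore estimate the nonlinear terms of the likelihood equation almost without bias, and subtracting these terms gives the Cram\'er--Rao bound. For the lower bound we use a fixed-effects design and a set made of $N\asymp L$ short intervals. We choose priors on the fixed effects so that only the position of a response \emph{inside} its interval is informative.

\subsection{Further Related Work}

The results of \cite{DGTZ19} have been extended to unknown noise variance, with asymptotic normality in fixed dimension \cite{DSYZ21}, and to sparse models \cite{DRZ20,BDNP21}. The last of these has an $\ell_\infty$ guarantee under further design conditions, with a sample size quadratic in the sparsity. Unknown truncation sets are treated in \cite{LMZ24,KMKC26,VW26}. For known $S$ and sub-Gaussian covariates, \cite[Corollary B.3]{KMKC26} obtains $\ell_2$ error $\epsilon$ from $O(k/\epsilon^2)$ samples. We know of no earlier guarantee in every norm for general sets and designs, or of an earlier lower bound like Theorem~\ref{thm:lower}.

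Integration by parts against a function that vanishes on the boundary of $S$ is the basis of truncated score matching and Stein's method of moments \cite{Hyv07,LKW22,FGS25}. Williams and Liu \cite{WL23} build approximate Stein identities from boundary samples. V\'ari-Kakas and Wiedmer \cite{VW26} handle unknown sets with an algebraic boundary. Our Lemma~\ref{lem:stein} assumes nothing about the boundary. It rests on a classical inequality for logarithmic derivatives \cite{MF40,Loo46}.

Removing bias by inserting independent estimators into a Taylor expansion is the method of Koltchinskii and Li \cite{KL23}; see \cite{CK26} for expansions of logarithmic order. Our lower bound is an incidental parameter problem in the sense of \cite{NS48}. Truncated regression with fixed effects was studied by Honor\'e \cite{Hon92}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} The letters $C,c$ denote positive absolute constants that may change between occurrences. We write $\|v\|_A=\sqrt{v^TAv}$, and $|E|$ for the Lebesgue measure of $E\subseteq\R$. A \emph{cell} is an interval $[j,j+1)$ with $j\in\mathbb Z$.

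\smallskip\noindent\textbf{Truncated Gaussian Distribution.} Let $\varphi$ be the standard normal density. For measurable $S$, put $\alpha(\theta)=\int_S\varphi(y-\theta)\,dy$. The distribution $\N(\theta,1,S)$ has density $\one_S(y)\varphi(y-\theta)/\alpha(\theta)$.

\smallskip\noindent\textbf{Membership Oracle.} Algorithms access $S$ only by asking whether a point belongs to it. Such a query, an operation on real numbers, and a uniform or Gaussian random draw each cost one step.

\smallskip\noindent\textbf{Matrix Concentration.} We use Theorems 3.6 and 1.1 of \cite{Tro12}. For independent symmetric $k\times k$ matrices $Y_i$ and $s>0$,
\begin{equation}\label{eq:master}
\Prob\Big(\lambda_{\max}\Big(\sum_iY_i\Big)\ge t\Big)\le e^{-st}\tr\exp\Big(\sum_i\log\E e^{sY_i}\Big).
\end{equation}
If $W=\sum_i\E Y_i\succ0$ and $0\preceq Y_i\preceq RW$ for all $i$, then
\begin{equation}\label{eq:chernoff}
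\Prob\Big(\tfrac12W\preceq\sum_iY_i\preceq2W\Big)\ge1-2ke^{-1/(8R)}.
\end{equation}

\section{Truncated Linear Regression Model}\label{sec:model}

Let $|S|>0$. The observed covariates $x_1,\dots,x_n\in\R^k$ are treated as fixed. The responses are independent, with
\[
y_i\sim\N(\theta_i,1,S),\qquad\theta_i=x_i^Tw^*.
\]
Put $\alpha_i=\alpha(\theta_i)$ and $G=\sum_ix_ix_i^T=nX$, and assume that $G$ is invertible. The maximum leverage is $h=\max_ix_i^TG^{-1}x_i$. It lies in $[k/n,1]$.

\begin{assumption}[\textsc{Survival}]\label{as:surv}
For a known $a\in(0,1]$, we have $\sum_i\log(1/\alpha_i)\,x_ix_i^T\preceq\log(1/a)\,G$.
\end{assumption}

We say that Assumption~\ref{as:surv} holds \emph{pointwise} if $\alpha_i\ge a$ for every $i$.

\begin{assumption}[\textsc{Leverage}]\label{as:lev}
We have $h\log k\le1$.
\end{assumption}

These are Assumption 1 and the first half of Assumption 2 of \cite{DGTZ19}. The latter is written there as $X\succeq\frac{\log k}{n}x_ix_i^T$.

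\section{Estimating the Parameters in Every Norm}\label{sec:main}

Fix $\delta\in(0,1/10]$ with $h\log(1/\delta)\le4$. Under Assumption~\ref{as:lev}, the choice $\delta=1/(10k)$ is always allowed. Define
\begin{equation}\label{eq:L}
L=\log\frac ea\cdot\log\frac n{a\delta},\qquad\text{or}\qquad L=\frac{\log(n/(a\delta))}{\log\log(n/(a\delta))}\quad\text{in the pointwise case}.
\end{equation}
Let $Z\sim\N(0,G^{-1})$. This is the error of least squares when nothing is truncated.

\begin{theorem}\label{thm:main}
Let $S$ be measurable and let Assumptions~\ref{as:surv} and~\ref{as:lev} hold. In time $\poly(n,1/a,1/\delta)$ one can compute estimators $\hat w$ and $\tilde w$ with the following properties.
\begin{enumerate}
\item[(i)] There is an event $\Omega$ of probability at least $1-2\delta$ such that, for every seminorm on $\R^k$ and every $p\ge1$,
\[
\big(\E\,\one_\Omega\|\hat w-w^*\|^p\big)^{1/p}\le\frac{CL}{a}\big(\E\|Z\|^p\big)^{1/p}.
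\]
\item[(ii)] There is an event $\Omega'$ of probability at least $1-\delta$ such that $\E\,\one_{\Omega'}\|\tilde w-w^*\|_G^2\le Ck/a^2$.
\end{enumerate}
\end{theorem}

Part (i) is the main statement. Part (ii) ensures that no logarithm is lost in $\ell_2$ on well-conditioned designs. Markov's inequality gives the following.

\begin{corollary}
Suppose also that $X\succeq b^2I$, and fix $v\in\R^k$. Each of the following holds with probability at least $2/3$:
\begin{align*}
|v^T(\hat w-w^*)|&\le\frac{CL}{a}\sqrt{\frac{v^TX^{-1}v}{n}},&
\|\hat w-w^*\|_\infty&\le\frac{CL}{ab}\sqrt{\frac{\log 2k}{n}},\\
\|\hat w-w^*\|_2&\le\frac{CL}{a}\sqrt{\frac{\tr X^{-1}}{n}},&
\|\tilde w-w^*\|_2&\le\frac{C}{ab}\sqrt{\frac kn}.
\end{align*}
\end{corollary}

Since $b\le B$, the last bound improves on \eqref{eq:old} whenever $B'\ge1$. The third is smaller by a further factor of order $\sqrt k/L$ when, for example, $X$ has one eigenvalue $1/k$ and all others equal to $1$.

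The proof of (i) has three steps. Section~\ref{sec:stein} establishes integration by parts on an arbitrary set. Section~\ref{sec:correct} turns it into an algorithm that corrects one response. Section~\ref{sec:matrix} gives the tool for showing that enough responses receive small corrections. Part (ii) is proved in Appendix~\ref{app:pred}.

\subsection{Integration by Parts on an Arbitrary Set}\label{sec:stein}

The first lemma is classical \cite{MF40,Loo46}. We include a proof for completeness.

\begin{lemma}\label{lem:weak}
If $p\ne0$ is a real polynomial of degree at most $m$ and $K>0$, then $|\{z\in\R:|p'(z)|>K|p(z)|\}|\le2\pi m/K$.
\end{lemma}

\begin{proof}
List the roots $z_1,\dots,z_d$ of $p$, replacing those in the upper half-plane by their conjugates. Let $F(z)=-\sum_j(z-z_j)^{-1}$. Then $p'/p=-\operatorname{Re}F$ on $\R$, and $\operatorname{Im}F\ge0$ on the closed upper half-plane. The rational function $g=F/(F+\ii K)$ is therefore bounded there, and $g(z)=\ii d/(Kz)+O(|z|^{-2})$ at infinity. Integration over a large semicircle gives $\int_\R\operatorname{Re}g=\pi d/K$. Finally,
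\[
\operatorname{Re}g=\frac{|F|^2+K\operatorname{Im}F}{|F|^2+2K\operatorname{Im}F+K^2}
\]
is nonnegative, and is at least $1/2$ wherever $|F|\ge K$.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $I$ be a bounded interval, let $q:I\to[0,1]$ be measurable, and let $K>0$. There are functions $u,T$ on $I$ with
\begin{equation}\label{eq:feasible}
0\le u\le q,\qquad|T|\le Ku,\qquad\int_I(q-u)\le\frac{2\pi m}{K},
\end{equation}
such that $\int_I(Tp-up')=0$ for every polynomial $p$ of degree at most $m$.
\end{lemma}

\begin{proof}
The pairs satisfying \eqref{eq:feasible} form a nonempty, convex, weakly compact subset of $L^2(I)^2$. Map each pair to the linear functional $p\mapsto\int(Tp-up')$ on real polynomials of degree at most $m$. The image is compact and convex. If it missed $0$, there would be a polynomial $p$ with $\int(Tp-up')>0$ for all these pairs. But take $u=q\,\one\{|p'|\le K|p|\}$ and $T=up'/p$. This pair satisfies \eqref{eq:feasible} by Lemma~\ref{lem:weak}, and its integral is $0$.
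\end{proof}

\subsection{Correcting a Single Response}\label{sec:correct}

We apply Lemma~\ref{lem:stein} to a histogram of $S$, then to the discarded part with $K$ doubled, and so on. The \emph{level} of a response is the round in which it is kept. The algorithm and its analysis are in Appendix~\ref{app:correct}.

\begin{lemma}\label{lem:correct}
Let $\eps\le1/100$, let $J\ge1$ be an integer with $2^{-J}\ge\eps$, and put $L_\eps=J\log(1/\eps)$. There is a randomized algorithm \textsc{Correct}, running in time $\poly(1/\eps)$, that maps $y\in S$ to a record $R$ containing a level $\ell\in\{1,\dots,J+1\}$. If $\ell\le J$, it also outputs a number $\tilde y$. For every $\theta\in\R$ and $y\sim\N(\theta,1,S)$:
\begin{enumerate}
\item[(a)] $\Prob(\ell>s)\le C2^{-s}/\alpha(\theta)$ for all real $s$.
\item[(b)] Given a record with $\ell\le J$, the number $\tilde y$ lies in an interval of length $C2^\ell L_\eps$.
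\item[(c)] With probability at least $1-\eps$ the record is \emph{good}, meaning that $\ell=J+1$ or $|\E[\tilde y\mid R]-\theta|\le\eps$.
\end{enumerate}
A variant of the algorithm achieves $L_\eps=\log(1/\eps)/\log\log(1/\eps)$ for all $\theta$ with $\alpha(\theta)\ge\eps$.
\end{lemma}

\subsection{From Survival Probabilities to Matrix Bounds}\label{sec:matrix}

\begin{lemma}\label{lem:matrix}
Let Assumption~\ref{as:surv} hold and let $h\log(k/\delta)\le5$. Let $\Lambda_1,\dots,\Lambda_n$ be independent, with $\Prob(\Lambda_i>s)\le C_0e^{-s}/\alpha_i$ for all real $s$. Then, with probability at least $1-\delta$,
\[
\sum_i\Lambda_ix_ix_i^T\preceq\big(\log(C_0/a)+12\big)G.
\]
\end{lemma}

\begin{proof}
We can couple the variables so that $\Lambda_i\le\log(C_0/\alpha_i)+E_i$, where the $E_i$ are independent standard exponentials. Put $v_i=G^{-1/2}x_i$ and $s=1/(2h)$. Since $s\|v_i\|_2^2\le1/2$,
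\[
\log\E e^{sE_iv_iv_i^T}=-\log(I-sv_iv_i^T)\preceq2sv_iv_i^T.
\]
By \eqref{eq:master}, $\sum_iE_iv_iv_i^T\preceq12I$ fails with probability at most $ke^{-5/h}\le\delta$. Now add Assumption~\ref{as:surv}.
\end{proof}

As in \cite{DGTZ19}, we use such bounds through Jensen's inequality with the weights $(v^Tx_i)^2/v^TGv$. For a convex decreasing function $\psi$,
\begin{equation}\label{eq:jensen}
\sum_i\Lambda_ix_ix_i^T\preceq\bar\Lambda G\quad\Longrightarrow\quad\sum_i\psi(\Lambda_i)x_ix_i^T\succeq\psi(\bar\Lambda)G.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Take $J=\lceil\log_2(C/a)\rceil$ with $C$ large, and then $\eps=ca\delta/n$ with $c$ small. Run \textsc{Correct} independently on each response, using the variant in the pointwise case. Thus $L_\eps\le CL$. Put $\omega_i=4^{-\ell_i}$ if $\ell_i\le J$, and $\omega_i=0$ otherwise. The estimator is
\begin{equation}\label{eq:wls}
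\hat w=A^{-1}\sum_i\omega_i\tilde y_ix_i,\qquad A=\sum_i\omega_ix_ix_i^T,
\end{equation}
with $\hat w=0$ if $A$ is singular.

Apply Lemma~\ref{lem:matrix} to $\Lambda_i=\ell_i\log2$. The constant in Lemma~\ref{lem:correct}(a) does not depend on $J$, so our choice of $J$ gives $\sum_i\ell_ix_ix_i^T\preceq JG$ with probability at least $1-\delta$. Since $\omega_i\ge4^{-\ell_i}-4^{-J-1}$, \eqref{eq:jensen} then gives
\begin{equation}\label{eq:A}
A\succeq\tfrac34\,4^{-J}G\succeq ca^2G.
\end{equation}
Let $\Omega$ be the event that \eqref{eq:A} holds and all records are good. It is determined by the records, and $\Prob(\Omega)\ge1-2\delta$.

Condition on records in $\Omega$. The variables $\zeta_i=\sqrt{\omega_i}\,(\tilde y_i-\E[\tilde y_i\mid R_i])$ are independent and centered, and $|\zeta_i|\le CL_\eps$ by Lemma~\ref{lem:correct}(b). We have
\begin{equation}\label{eq:decomp}
\hat w-w^*=\beta+\sum_i\zeta_i\sqrt{\omega_i}\,A^{-1}x_i,\qquad\|\beta\|_A\le\sqrt n\,\eps.
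\end{equation}
Here $\beta$ is the weighted least squares fit to the conditional biases. Its bound holds because such a fit is an orthogonal projection.

A centered variable in $[-1,1]$ is a conditional expectation of a uniform random sign. A random sign is in turn a conditional expectation of $\sqrt{\pi/2}$ times a standard Gaussian. By Jensen's inequality, the $p$-th moment of the seminorm of the sum in \eqref{eq:decomp} is therefore at most that of $CL\,Z_A$, where $Z_A\sim\N(0,A^{-1})$.

Enlarging the covariance of a centered Gaussian increases the mean of every convex function of it. Since $\beta\beta^T\preceq A^{-1}$, this gives $\|\beta\|\le\sqrt{\pi/2}\,\E\|Z_A\|$. By \eqref{eq:A}, it also gives $\E\|Z_A\|^p\le(C/a)^p\,\E\|Z\|^p$. Averaging over the records completes the proof.\qed

\section{Attaining the Cram\'er--Rao Bound}\label{sec:cr}

Let $\sigma_i^2=\operatorname{Var}(y_i)$ and
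\[
H=\sum_{i:\,\alpha_i\ge1/n}\sigma_i^2x_ix_i^T.
\]
If every $\alpha_i\ge1/n$, then $H$ is the Fisher information of the sample and $H^{-1}$ is the Cram\'er--Rao bound. Under the hypothesis below, this is automatic in the pointwise case.

\begin{theorem}\label{thm:cr}
Let $S$ be measurable, let Assumption~\ref{as:surv} hold, and let $\gamma\in(0,1)$. Suppose that $h\le ca^4\gamma^3/\log^{13}(en)$ for a small enough absolute constant $c$. There are an estimator $\hat w$, computable in time $\poly(n)$, and an event $\Omega$ of probability at least $1-1/n$, such that
\[
\E\,\one_\Omega(\hat w-w^*)(\hat w-w^*)^T\preceq(1+\gamma)H^{-1}\preceq8a^{-2}G^{-1}.
\]
\end{theorem}

Since $h\ge1/n$, the hypothesis implies that $n$ is large and that $a,\gamma\ge n^{-1/3}$. Let $\mu(\theta)$ and $\sigma^2(\theta)=\mu'(\theta)$ be the mean and variance of $\N(\theta,1,S)$. The next lemma is proved in Appendix~\ref{app:analytic}.

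\begin{lemma}\label{lem:analytic}
Let $n$ be large, let $\rho=c_0/\sqrt{\log n}$ for a small absolute constant $c_0$, and let $\alpha(\theta)\ge1/(8n)$.
\begin{enumerate}
\item[(a)] We have $\alpha(\theta)^2/2\le\sigma^2(\theta)\le C\log n$, and $\alpha(\theta+z)\ge0.8\,\alpha(\theta)$ for real $|z|\le4\rho$.
\item[(b)] The function $\mu(\theta+z)$ is analytic on the disc $|z|\le4\rho$, where $|\mu(\theta+z)-\mu(\theta)|\le C\rho\sigma^2(\theta)$.
\item[(c)] Given $\theta$, in time $\poly(n)$ one can compute the first $O(\log n)$ Taylor coefficients of a random function $\hat\mu$. With probability at least $1-n^{-3}$, it is analytic on $|z|\le2\rho$ and satisfies $|\hat\mu(z)-\mu(\theta+z)|\le n^{-5}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Lemma~\ref{lem:analytic}(a) and \eqref{eq:jensen} give $H\succeq\frac12\sum_i(\alpha_i^2-n^{-2})x_ix_i^T\succeq a^2G/4$. This is the second inequality. For the first, it suffices to prove a bound $(1+C\gamma)H^{-1}$ for $\gamma\le1/10$.

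\smallskip\noindent\textbf{Pilot estimators.} Let $r=\lceil10\log n\rceil$ and $p=\gamma/(r+1)$. Independently assign each index to one of the \emph{pilot folds} $0,\dots,r$, with probability $p$ each, or else to the \emph{main fold}. Let $w^f$ be the estimator \eqref{eq:wls} on pilot fold $f$, with $\eps=n^{-10}$, and let $A_f$ be its matrix.

With probability $1-O(n^{-2})$, three things hold: all pilot records are good, $A_f\succeq cpa^2G$ for all $f$, and the pilot indices contribute at most $2\gamma H$ to $H$. For the second, imagine correcting all $n$ responses, use \eqref{eq:A} with $\delta=n^{-2}$, and apply \eqref{eq:chernoff} to the assignment with $R=Ch/(pa^2)$. For the third, apply \eqref{eq:chernoff} with $R=Ch\log n/(\gamma a^2)$. Condition on such an assignment and such pilot records.

The $w^f$ are now independent, and $L_\eps\le C\log^2n$. By \eqref{eq:decomp},
\[
|x_i^T(\E w^f-w^*)|\le n^{-9},\qquad\operatorname{Cov}(w^f)\preceq\kappa^2G^{-1},\qquad\text{where }\kappa^2=\frac{C\log^5n}{a^2\gamma}.
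\]
Put $\tau=C\kappa\sqrt{h\log n}$. The bound on $h$ makes $\tau/\rho$ a small multiple of $\gamma$. Define
\[
d_i=x_i^T(w^*-w^0),\qquad d_i^f=x_i^T(w^f-w^0).
\]
By \eqref{eq:decomp} and Hoeffding's inequality, $\max_i|d_i|\le\tau/2$ with probability $1-O(n^{-2})$. Condition on such a $w^0$. Then $\E(d_i^f)^2\le\tau^2$ for $f\ge1$.

\smallskip\noindent\textbf{The estimator.} For each main index, estimate $\alpha(x_i^Tw^0)$ to within $1/(8n)$ by sampling. Let $U$ be the set of main indices whose estimate is at least $1/(2n)$. For $i\in U$, apply Lemma~\ref{lem:analytic}(c) at $x_i^Tw^0$ to get $\hat\mu_i(z)=\sum_jb_{ij}z^j$. Condition on the outcomes of these steps, which all succeed with probability $1-O(n^{-2})$. The intersection of the events so far is $\Omega$. The main responses and $w^1,\dots,w^r$ are still independent, with unchanged laws.

By Lemma~\ref{lem:analytic}(a), $U$ contains every main index with $\alpha_i\ge1/n$, and each $i\in U$ has $\alpha_i\ge1/(4n)$. In particular $\sigma_i^2\ge cn^{-2}$ on $U$. Parts (b) and (c), with Cauchy's estimates, give
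\begin{equation}\label{eq:coef}
|b_{ij}|\le C\sigma_i^2\rho^{1-j}\quad(j\ge1),\qquad|b_{i1}-\sigma_i^2|\le C\sigma_i^2\tau/\rho+n^{-4}\le\gamma\sigma_i^2.
\end{equation}
Put $\hat H=\sum_{i\in U}b_{i1}x_ix_i^T$ and $V_i=\sum_{j=2}^rb_{ij}\,d_i^1d_i^2\cdots d_i^j$, where the superscripts index the folds. Output
\[
\hat w=w^0+\hat H^{-1}\sum_{i\in U}(y_i-b_{i0}-V_i)\,x_i.
\]
Then $\hat w-w^*=\hat H^{-1}\sum_{i\in U}\xi_ix_i$, where $\xi_i=y_i-b_{i0}-b_{i1}d_i-V_i$.

\smallskip\noindent\textbf{Bias.} We have $|\E y_i-\hat\mu_i(d_i)|\le n^{-5}$. The factors of each product in $V_i$ are independent, with means within $n^{-9}$ of $d_i$. Using \eqref{eq:coef} and $\tau/\rho\le1/4$, we get $|\E\xi_i|\le n^{-5}+C\sigma_i^2(n^{-9}+4^{-r})\le2n^{-5}$. Hence $\sum_{i\in U}(\E\xi_i)^2/\sigma_i^2\le\gamma$.

\smallskip\noindent\textbf{Variance.} Write the second moment matrix of the vector $d^f=(d_i^f)_i$ as $N_f+K_f$, where $N_f=\E d^f(\E d^f)^T$ and $K_f$ is the covariance. The operator norm of $K_f$ is at most $\kappa^2$. With $\circ$ denoting the entrywise product, the vector $d^1\circ\cdots\circ d^j$ has covariance
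\[
(N_1+K_1)\circ\cdots\circ(N_j+K_j)-N_1\circ\cdots\circ N_j.
\]
This telescopes into $j$ terms $K_f\circ B_f$, where $B_f\succeq0$ has diagonal entries at most $\tau^{2(j-1)}$. By the Schur product theorem, $K_f\circ B_f\preceq\kappa^2I\circ B_f$. So the covariance is at most $j\kappa^2\tau^{2(j-1)}I$.

For any real numbers $u_i$, the triangle inequality in $L^2$ and \eqref{eq:coef} now give
\[
\operatorname{Var}\Big(\sum_{i\in U}u_iV_i\Big)\le C\kappa^2\frac{\tau^2}{\rho^2}\sum_{i\in U}u_i^2\sigma_i^4\le\frac{Ch\log^{13}n}{a^4\gamma^2}\sum_{i\in U}u_i^2\sigma_i^2\le\gamma\sum_{i\in U}u_i^2\sigma_i^2.
\]
Thus $\E\xi\xi^T\preceq(1+2\gamma)\operatorname{diag}(\sigma_i^2)$. Let $H_U=\sum_{i\in U}\sigma_i^2x_ix_i^T$. We have $\hat H\succeq(1-\gamma)H_U$ and $H_U\succeq(1-2\gamma)H$. The conditional second moment of $\hat w-w^*$ is therefore at most
\[
(1+2\gamma)\hat H^{-1}H_U\hat H^{-1}\preceq(1+C\gamma)H^{-1}.\qedhere
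\]
\end{proof}

\section{The Logarithmic Factors Are Necessary}\label{sec:lower}

In view of Theorem~\ref{thm:cr}, one might expect Theorem~\ref{thm:main}(i) to hold with $L=O(1)$. It does not. In this section coordinates are numbered $0,\dots,k-1$, and $L$ is given by \eqref{eq:L} with $\delta=1/(10k)$.

\begin{theorem}\label{thm:lower}
Let $k$ be large enough and let $k^{-1/20}\le a\le(\log k)^{-60}$. There are a finite union of intervals $S$, and a design with $n\le k^2$ satisfying Assumption~\ref{as:lev}, with the following property. For every estimator $\hat w$, there is a $w^*$ satisfying Assumption~\ref{as:surv} for which
\[
\Prob\Big(|\hat w_0-w_0^*|\ge\frac{cL}{a}\sqrt{(G^{-1})_{00}}\Big)\ge\frac25,\qquad L\asymp\log(1/a)\log k.
\]
If also $a\ge e^{-\sqrt{\log k}}$, the same statement holds with Assumption~\ref{as:surv} satisfied pointwise and $L\asymp\log k/\log\log k$.
\end{theorem}

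Put $T=\lceil a^{-1/20}\rceil$ and $a_0=e^{12}a$, so that $\log^3k\le T\le2k^{1/400}$. We need a Laplace transform that crosses zero many times with slope one. It is constructed in Appendix~\ref{app:saw}.

\begin{lemma}\label{lem:saw}
In either case of Theorem~\ref{thm:lower}, there are an integer $N\ge cL$, points $z_1,\dots,z_N\in(0,1]$ more than $s:=a_0/N$ apart, and a signed measure $\nu$ on $[-T,0]$ with the following properties. We have $s\ge k^{-0.06}$, the total variation of $\nu$ is $\|\nu\|\le s^2\sqrt k$, and $Q(t)=\int e^{\theta t}\,d\nu(\theta)$ satisfies
\[
|Q(z_j+u)-u|\le Cs\qquad\text{for all $j$ and all }0\le u\le2T^3a_0.
\]
In the pointwise case, $\nu$ is supported on $[-1,0]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The instance.} There are blocks $g=1,\dots,k-1$. Block $g$ has one \emph{treated} observation with covariate $e_0+e_g$, and $T^4$ \emph{controls} with covariate $e_g/T$. So $n\le k^2$, and
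\begin{equation}\label{eq:design}
v^TGv=\sum_g(v_0+v_g)^2+T^2\sum_gv_g^2\ge\frac{k-1}{2}v_0^2.
\end{equation}
It follows that $(G^{-1})_{00}\le2/(k-1)$ and $h\le4/(k-1)+2/T^2\le1/\log k$.

Let $S=S_1\cup S_2$, where $S_1=\bigcup_j[z_j,z_j+s]$ and $S_2=[D,D+a_0]$. We use the parameters
\[
w_0^*=\beta-TD,\qquad w_g^*=TD+\theta_g-\beta,\qquad\text{with }\beta\in[0,1],\ \theta_g\in[-T,0].
\]
Before truncation, the treated response has mean $\theta_g$ and the controls have mean $D+(\theta_g-\beta)/T$. For $D$ large enough, restricting the treated responses to $S_1$ and the controls to $S_2$ changes the law of the whole sample by at most $1/200$ in total variation, uniformly in these parameters. We work with the restricted law.

\smallskip\noindent\textbf{Two priors.} In a block with parameter $\theta$, let $y$ be the treated response and let $D+u_l$ be the controls. Put $U=\sum_lu_l/T\in[0,T^3a_0]$. With respect to a fixed measure, the block has density
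\[
e^{\theta(y+U)-\beta U}/\mathcal Z(\theta,\beta),
\]
where $\mathcal Z$ is the normalizing constant. Let $\Delta=c_1/(s\sqrt k)$ for a small constant $c_1$. Then $\Delta\le s$ and $\Delta\|\nu\|\le s$.

Write $\nu=\nu_1-\nu_0$ for the Jordan decomposition, and let $\delta_0$ be the unit mass at $0$. Under hypothesis $b\in\{0,1\}$, set $\beta=b\Delta$ and draw the $\theta_g$ independently from the distribution proportional to $\mathcal Z(\theta,b\Delta)\,(\delta_0+\Delta\nu_b)(d\theta)$. The marginal density of a block is then proportional to $e^{-b\Delta U}M_b(y+U)$, where
\[
M_b(t)=1+\Delta\int e^{\theta t}\,d\nu_b(\theta)\in[1,1+s]\qquad(t\ge0).
\]
Now $M_1-M_0=\Delta Q$, and $Q(y+U)=U+O(s)$ by Lemma~\ref{lem:saw}. The log-likelihood ratio of a block is therefore a constant plus
\[
-\Delta U+\log\Big(1+\Delta\frac{Q(y+U)}{M_0(y+U)}\Big)=O(\Delta s+\Delta^2)=O(\Delta s).
\]
Both densities integrate to one, so the constant is also $O(\Delta s)$. Hence the Kullback--Leibler divergence is $O(\Delta^2s^2)$ per block and $O(c_1^2)$ in total. By Pinsker's inequality, the two hypotheses are within $0.11$ in total variation in the original model. So under one of them, $|\hat w_0-w_0^*|\ge\Delta/2$ with probability at least $0.44$. Moreover $\Delta/2\ge(cL/a)\sqrt{(G^{-1})_{00}}$.

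\smallskip\noindent\textbf{Survival probabilities.} It remains to show that the drawn $w^*$ satisfies Assumption~\ref{as:surv} with probability at least $0.99$. Both $S_1\subset[0,2]$ and $S_2$ have measure $a_0$. So a control survives with probability at least $a_0\varphi(3)\ge a_0e^{-6}$. A treated response survives with probability at least $a_0\varphi(|\theta_g|+2)\ge a_0e^{-5-\theta_g^2}$. In the pointwise case $|\theta_g|\le1$, and all these probabilities exceed $a$.

In the general case, $\mathcal Z(\theta,\beta)\le\mathcal Z(0,\beta)$ for $\theta\le0$. Hence $\Prob(\theta_g\ne0)\le s$ and $\E\theta_g^2\le T^2s\le0.01$. With probability at least $0.99$ we have $\sum_g\theta_g^2\le k-1$. Then, by \eqref{eq:design},
\[
\sum_g\theta_g^2(v_0+v_g)^2\le2(k-1)v_0^2+2T^2\sum_gv_g^2\le6\,v^TGv.
\]
This gives $\sum_i\log(1/\alpha_i)x_ix_i^T\preceq(\log(1/a_0)+12)G=\log(1/a)G$.
\end{proof}

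The design above has $h\le Ca^{1/10}$. Taking $a=k^{-1/20}$ shows that some power of $a$ is needed in the leverage condition of Theorem~\ref{thm:cr}. We have not determined the best factor in all regimes outside Theorems~\ref{thm:cr} and~\ref{thm:lower}. For example, a logarithmic gap remains when $a$ is constant and $h\asymp1/\log k$.

\appendix
\section{Proofs Omitted from the Main Text}

\subsection{Proof of Lemma~\ref{lem:correct}}\label{app:correct}

Put $z=y-\lfloor y\rfloor$, $t=\theta-\lfloor y\rfloor$ and $E=(S-\lfloor y\rfloor)\cap[0,1)$. Given the cell of $y$, the density of $z$ is proportional to $\one_Ef$, where $f(z)=e^{tz-z^2/2}$. Let $\eta=2^{-J}$. The algorithm uses a degree $m=\lceil C_2\log(1/\eps)\rceil$ and a power of two $M\asymp\eps^{-C_3}$, for large absolute constants $C_2,C_3$. Divide $[0,1)$ into $M$ equal bins. A \emph{step function} is a function that is constant on each bin.

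\medskip\noindent\textbf{Algorithm \textsc{Correct}.}
\begin{enumerate}
\item \emph{Histogram.} Query $CM^2\log(M/\eps)$ uniform points in each bin. Let $q$ be the step function giving the fraction of them that lie in $E$. If $\int q\le8\eta$, return level $J+1$.

\item \emph{Partition.} Let $z_-$ be the smallest grid point with $\int_0^{z_-}q\ge\eta$, and $z_+$ the largest with $\int_{z_+}^1q\ge\eta$. Then $z_+-z_-\ge4\eta$. Let $z_*$ be a grid point nearest to their midpoint. Cut $[z_-+\eta,z_+-\eta)$ at $z_*$, at the points $z_-+2^i\eta<z_*$, and at the points $z_+-2^i\eta>z_*$, for $i\ge1$. This gives at most $2J$ intervals, each no longer than its distance to $\{z_-,z_+\}$. If none contains $z$, return level $J+1$. Otherwise let $I=[z_0,z_0+\lambda)$ be the one that does.

\item \emph{Linear programs.} Let $p_l(z)=((z-z_0)/\lambda)^l$ and $q_0=q|_I$. For $j=1,\dots,J$, put $K_j=7mJ2^j$ and find step functions $u_j,T_j$ on $I$ with
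\begin{gather*}
0\le u_j\le q_{j-1},\qquad|T_j|\le K_ju_j,\qquad\int_I(q_{j-1}-u_j)\le2^{-j}/J,\\
\Big|\int_I(T_jp_l-u_jp_l')\Big|\le\zeta_j:=\frac{K_jm+m^2/\lambda}{M}\qquad(0\le l\le m).
\end{gather*}
Use a deterministic solver. If $\int u_j<\eta/J$, reset $u_j=T_j=0$. Put $q_j=q_{j-1}-u_j$.

\item \emph{Output.} Choose $\ell=j\le J$ with probability $u_j(z)/q(z)$, where $0/0=0$, and choose $\ell=J+1$ otherwise. If $\ell\le J$, output $\tilde y=y+T_\ell(z)/u_\ell(z)$. The record consists of the cell, $q$, $I$ and $\ell$.
\end{enumerate}

Each linear program is feasible. Take the pair that Lemma~\ref{lem:stein} gives for $q_{j-1}$ and $K_j$, and average it over each bin. This preserves the first three constraints. It changes each moment by at most $\zeta_j$, because $|p_l'|\le m/\lambda$ and $|p_l''|\le m^2/\lambda^2$ on $I$. The programs have rational data of size $\poly(1/\eps)$, which gives the running time. Property (b) follows from $|T_\ell|\le K_\ell u_\ell$.

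Call $q$ \emph{accurate} if, on each bin, it is within $1/M$ of the fraction of that bin covered by $E$. Given the cell, $q$ is independent of $z$. By Hoeffding's inequality, it is accurate with probability at least $1-\eps/2$. For accurate $q$, a step function $g$ and a smooth function $\psi$, summing over the bins of any grid interval gives
\begin{equation}\label{eq:hist}
\Big|\int(\one_E-q)\,g\psi\Big|\le\|g\|_\infty\big(\|\psi\|_\infty+\|\psi'\|_\infty\big)/M.
\end{equation}

\smallskip\noindent\textbf{Proof of (a).} Fix a cell, an accurate $q$ and $j\in\{1,\dots,J\}$. Let $g(z)=\Prob(\ell>j\mid z)$, which is a step function. If the algorithm stops in step 1, then $\int qg\le8\eta$. Otherwise the $q$-mass outside the intervals is at most $4\eta+2/M$, and each interval has $\int q_j\le2^{1-j}/J$. In both cases $\int qg\le C2^{-j}$. So $\int_Eg\le C2^{-j}$ by \eqref{eq:hist}.

The suprema of $\varphi(\cdot-\theta)$ over the cells have a bounded sum. Hence $\Prob(\ell>j)\le\eps/2+C2^{-j}/\alpha(\theta)$. Since $\eps\le2^{-j}$, this proves (a) for $s=j$. The other real $s$ follow after enlarging $C$.

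\smallskip\noindent\textbf{Proof of (c).} Again fix a cell and an accurate $q$. Call an interval $I$ \emph{steep} if $|t|\lambda>3\log(1/\eps)$. Suppose that $t>0$. A steep interval is at distance at least $\lambda$ from $[z_+,1)$. So $f(z)\le\sqrt e\,\eps^3f(z')$ for every $z$ in a steep interval and every $z'\in[z_+,1)$. Also $|E\cap[z_+,1)|\ge\eta/2$. The steep intervals therefore have total conditional probability at most $2\sqrt e\,\eps^3/\eta\le\eps/2$. The case $t<0$ is symmetric.

It remains to show that a record is good when $q$ is accurate, $I$ is not steep and $\ell\le J$. We drop the subscript $\ell$. We have $\lambda\ge\int u\ge\eta/J\ge\eps^2$ and $K\le7m/\eps^2$. Let
\[
F(z)=f(z)/f(z_0)=\exp\big((t-z_0)\lambda\,p_1(z)-\lambda^2p_1(z)^2/2\big).
\]
Since $F'=(t-z)F$,
\begin{equation}\label{eq:bias}
\E[\tilde y\mid R]-\theta=\frac{\int_{E\cap I}(TF-uF')/q}{\int_{E\cap I}uF/q}.
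\end{equation}
Take $P=\eps^{-C_1}$ for a large absolute constant $C_1$, chosen before $C_2$ and $C_3$. Then $F$, $1/F$, $|F'|$ and $|F''|$ are at most $P$ on $I$. Cauchy's estimate on the circle $|p_1|=4$ gives $F=\sum_{l\ge0}F_lp_l$ with $|F_l|\le P4^{-l}$. Use the moment constraints for $l\le m$, and $|\int_I(Tp_l-up_l')|\le K+1$ for $l>m$. This gives
\[
\Big|\int_I(TF-uF')\Big|\le2P\zeta+PK4^{-m}.
\]
By \eqref{eq:hist}, the numerator of \eqref{eq:bias} is at most $2P\zeta+PK4^{-m}+4PK/M$ in absolute value, and the denominator is at least $\eps^2/P-2P/M$. The ratio is at most $\eps$ when $C_2$ and then $C_3$ are large enough.

\smallskip\noindent\textbf{The variant.} Use the single interval $I=[0,1)$ in step 2. In step 3 use $K_j=7m2^j$, with the thresholds $2^{-j}$ and $\eta$ in place of $2^{-j}/J$ and $\eta/J$. The proofs of (a) and (b) are unchanged.

For (c), let $t_0=4\sqrt{\log(1/\eps)}$. If $\alpha(\theta)\ge\eps$, then $\Prob(|t|>t_0)\le2e^{-(t_0-1)^2/2}/\eps\le\eps/2$. If $|t|\le t_0$, then $|f|\le\eps^{-24}$ on the circle $|z|=t_0$, so $|F_l|\le Pt_0^{-l}$. The argument above now has $t_0^{-m}$ in place of $4^{-m}$. So $m=\lceil C_2\log(1/\eps)/\log\log(1/\eps)\rceil$ suffices.\qed

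\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{app:pred}

We compare each response with an artificial one, in the spirit of noise-contrastive estimation \cite{GH10}. We then optimize over a set modeled on the projection set of \cite{DGTZ19}.

Let $\bar\Lambda=\log(C/a)$ with $C$ large, and let $M=\lceil2e^{\bar\Lambda}\rceil$. Draw $M$ uniform points in the cell of $y_i$, and let $y_i'$ be the first that lies in $S$. If there is none, set $y_i'=y_i$. Put
\[
D_i=|y_i-y_i'|,\qquad\bar y_i=(y_i+y_i')/2,\qquad B_i=\one\{y_i>y_i'\}.
\]
Given the unordered pair, with $D_i>0$, the log-odds of $B_i=1$ are $D_i(\theta_i-\bar y_i)$. Define
\begin{gather*}
\Phi(w)=\sum_{i:\,D_i>0}\Big[D_i^{-1}\log\big(1+e^{D_i(x_i^Tw-\bar y_i)}\big)-B_ix_i^Tw\Big],\\
\Lambda_i(w)=\log\frac1{D_i+1/M}+\frac{(x_i^Tw-\bar y_i)^2}{4},\qquad\mathcal D=\Big\{w:\sum_i\Lambda_i(w)x_ix_i^T\preceq\bar\Lambda G\Big\}.
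\end{gather*}
Both $\Phi$ and $\mathcal D$ are convex.

\smallskip\noindent\textbf{Feasibility of $w^*$.} Consider a cell at distance $d$ from $\theta_i$ that meets $S$ in measure $\lambda>0$. Its probability is at most $\lambda\varphi(d)/\alpha_i$. On this cell, $\Lambda_i(w^*)>s$ forces $D_i+1/M<\eta:=e^{-s+(d+1)^2/4}$. This is impossible if $\eta\le1/M$. Otherwise its conditional probability is at most $2\eta/\lambda+(1-\lambda)^M\le3\eta/\lambda$. Summing over the cells gives $\Prob(\Lambda_i(w^*)>s)\le C_0e^{-s}/\alpha_i$, with $C_0$ independent of $M$. By Lemma~\ref{lem:matrix}, $\sum_i\Lambda_i(w^*)x_ix_i^T\preceq(\bar\Lambda-1)G$ on an event $\Omega'$ of probability at least $1-\delta$.

\smallskip\noindent\textbf{Error.} We have $e^u/(1+e^u)^2\ge e^{-u^2/4}/11$ and $D_i\le1$. So for $w\in\mathcal D$, \eqref{eq:jensen} gives
\[
\nabla^2\Phi(w)\succeq\frac1{11}\sum_i\big(e^{-\Lambda_i(w)}-1/M\big)x_ix_i^T\succeq caG.
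\]
Let $\tilde w\in\mathcal D$ minimize $\Phi$ up to an additive error of $1$. On $\Omega'$, strong convexity gives
\[
ca\|\tilde w-w^*\|_G^2\le\|\nabla\Phi(w^*)\|_{G^{-1}}\|\tilde w-w^*\|_G+1.
\]
The gradient $\nabla\Phi(w^*)$ is a sum of the $x_i$ with independent centered coefficients of variance at most $1/4$. Hence $\E\|\nabla\Phi(w^*)\|_{G^{-1}}^2\le k/4$, and the bound follows.

\smallskip\noindent\textbf{Running time.} Every $w\in\mathcal D$ satisfies $\sum_i(x_i^Tw-\bar y_i)^2x_ix_i^T\preceq4(\bar\Lambda+1)G$. Since $|x_i^Tv|\le\|v\|_G$, it follows that on $\Omega'$ the set $\mathcal D$ contains the $\|\cdot\|_G$-ball of radius $c/\bar\Lambda$ around $w^*$. Next, let $\bar w$ be the least squares fit to the $\bar y_i$. For $w\in\mathcal D$ and $v=w-\bar w$,
\[
\|v\|_G^2=\sum_i(x_i^Tv)(x_i^Tw-\bar y_i)\le2\sqrt{n(\bar\Lambda+1)}\,\|v\|_G.
\]
So $\mathcal D$ lies in a known ball of polynomial radius. An eigenvector computation separates points from $\mathcal D$. The ellipsoid method \cite{GLS88} therefore finds $\tilde w$ in polynomial time on $\Omega'$. If it fails within that time, we output $0$.\qed

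\subsection{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}

A density bounded by $B$ has variance at least $1/(12B^2)$. With $B=1/(\sqrt{2\pi}\,\alpha(\theta))$, this gives $\sigma^2(\theta)\ge\alpha(\theta)^2/2$.

Let $Y=y-\theta$, so that $\Prob(|Y|>s)\le16ne^{-s^2/2}$. Hence $\E[e^{2|Y|};\,|Y|>6\sqrt{\log n}]\le n^{-10}$. It follows that $\E Y^2\le C\log n$ and, for small $c_0$, that $\E e^{8\rho|Y|}\le1.1$. So $M(z)=\E e^{zY}$ satisfies $|M(z)-1|\le0.1$ on $|z|\le4\rho$. The identities
\[
\alpha(\theta+z)=\alpha(\theta)e^{-z^2/2}M(z),\qquad\mu(\theta+z)=\theta+M'(z)/M(z)
\]
give the rest of (a) and the analyticity in (b). With $\xi=Y-\E Y$,
\[
|\mu(\theta+z)-\mu(\theta)|=\frac{|\E[\xi(e^{z\xi}-1)]|}{|\E e^{z\xi}|}\le C\rho\,\E[\xi^2e^{4\rho|\xi|}]\le C\rho\big(\sigma^2(\theta)+n^{-9}\big).
\]
This proves (b), since $\sigma^2(\theta)\ge cn^{-2}$.

For (c), draw $n^{20}$ copies of $Y$ by rejection sampling. This takes at most $16n^{21}$ queries, except with exponentially small probability. Let $\hat M$ be the empirical version of $M$, and put $\hat\mu=\theta+\hat M'/\hat M$. At each point of the circle $|z|=4\rho$ we have $\E|\hat M(z)-M(z)|\le Cn^{-10}$. By Markov's inequality, the average of $|\hat M-M|$ over this circle is at most $Cn^{-6}$ with probability at least $1-n^{-4}$. Cauchy's formula then bounds $|\hat M-M|$ and $|\hat M'-M'|$ by $Cn^{-6}/\rho$ on $|z|\le2\rho$. This gives the claimed accuracy. The Taylor coefficients of $\hat\mu$ are obtained from the empirical moments by division of power series.\qed

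\subsection{Proof of Lemma~\ref{lem:saw}}\label{app:saw}

In both cases we will have $N\le\log^2k\le T$, so $s\ge k^{-0.06}$, and the $z_j$ will be at least $T^{-2}>s$ apart. We first choose a function $Q_0$ with $Q_0(z_j)=0$, $Q_0'(z_j)=1$, and $|Q_0''|\le T^2$ on $[\min_jz_j,2]$. For $0\le u\le2T^3a_0$, Taylor's theorem gives $|Q_0(z_j+u)-u|\le2T^8a_0^2\le s$. It then suffices to find $\nu$ with $|Q-Q_0|\le Cs$ on that interval.

\smallskip\noindent\textbf{The general case.} Let $\xi=(\log k)/10$, and take
\[
Q_0(t)=\frac{t\sin(\xi\log t)}{\xi},\qquad z_j=e^{-2\pi j/\xi},\qquad N=\Big\lfloor\frac{\xi\log T}{4\pi}\Big\rfloor.
\]
Then $N\asymp\log k\log(1/a)$, $z_j\ge T^{-1/2}$ and $|Q_0''(t)|\le2\xi/t$. Define
\[
Q(t)=\Big(\frac{1-e^{-st}}{s}\Big)^2\cdot\frac1\xi\operatorname{Im}\Big[\frac1{\Gamma(1-\ii\xi)}\int_0^{T-1}e^{-vt}v^{-\ii\xi}\,dv\Big].
\]
We have $|\Gamma(1-\ii\xi)|^{-2}=\sinh(\pi\xi)/(\pi\xi)\le k^{0.32}$. A product of Laplace transforms is the transform of a convolution. So $Q$ has the required form, with $\nu$ supported on $[-T,0]$ and
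\[
\|\nu\|\le4s^{-2}Tk^{0.16}\le s^2\sqrt k.
\]
Let $t\in[T^{-1/2},2]$. The first factor of $Q$ is within $st^3$ of $t^2$. If the integral ran to infinity, the bracket would equal $t^{-1+\ii\xi}$. Stopping it at $T-1$ changes the bracket by at most $k^{0.16}e^{-(T-1)t}/t$. This is at most $s/t$, because $\sqrt T\ge\log^{3/2}k$. Hence $|Q-Q_0|\le Cs$.

\smallskip\noindent\textbf{The pointwise case.} Take
\[
Q_0(t)=\frac{\sin(2\pi Nt)}{2\pi N},\qquad z_j=\frac jN,\qquad N=\Big\lfloor\frac{\log k}{1000\log\log k}\Big\rfloor.
\]
Let $d=100N$ and $v=1-e^{-t/d}$, so that $0\le v\le2/d$ for $t\in[0,2]$. Expand
\[
e^{2\pi\ii Nt}=(1-v)^{-2\pi\ii Nd}=\sum_{l\ge0}c_lv^l.
\]
On the circle $|v|=4/d$ this function has modulus at most $e^{16\pi N}\le e^{51N}$. So $|c_l|\le e^{51N}(d/4)^l$. Let $Q=(2\pi N)^{-1}\operatorname{Im}\sum_{l\le d}c_lv^l$. On $[0,2]$,
\[
|Q-Q_0|\le e^{51N}2^{-d}\le e^{-N}\le s,
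\]
where the last step uses $a\ge e^{-\sqrt{\log k}}$. Finally, $v^l$ is the Laplace transform of a signed measure on $[-l/d,0]$ with total variation $2^l$. So $\nu$ is supported on $[-1,0]$, and
\[
\|\nu\|\le2e^{51N}(d/2)^d\le d^d\le k^{0.1}\le s^2\sqrt k.
\]
This completes the proof.\qed

\end{document}
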